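\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\tr}{{\sf tr}\,}
\newcommand{\ord}{{\sf ord}\,}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The distortion theorem in the unit ball]{The distortion theorem for convex mappings and for the class $S^0$ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the largest and the smallest possible Jacobian of a normalized convex mapping of the unit ball of $\C^n$ at a given point. For $n=2$ the estimate conjectured by Barnard, FitzGerald and Gong, which is known to be false as stated, holds up to a constant. For $n\geq 3$ the sharp exponents are $\frac{n+1}{2}\pm\frac{n}{\sqrt2}$, and they are attained by a mapping of the ball onto a convex cone. We also compute the order of the family of convex mappings with an error $O(1/n)$, and we find the sharp rates of growth and decay of the Jacobian for starlike mappings and for mappings with parametric representation.
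\end{abstract}

\maketitle

\section{Introduction}

Let $\B^n$ be the Euclidean unit ball of $\C^n$, $n\geq 2$, and write $J_f(z):=\det df_z$. Among the univalent mappings $f:\B^n\to\C^n$ with $f(0)=0$ and $df_0={\sf id}$ we consider the three compact classes
\[
K\subset S^*\subset S^0
\]
of convex mappings, starlike mappings and mappings with parametric representation (see \cite{GK}, and Section \ref{loewner} for $S^0$).

The problem of extending the growth and distortion theorems of one complex variable, with $|J_f|$ in place of $|f'|$, goes back to H. Cartan \cite{Ca}, who also proposed the study of convex and starlike mappings. The growth theorems have been known for a long time, and they read as in the disc (see \cite{FT}, \cite{Go}, \cite{GHK}). Other extremal problems behave differently. For instance, $S^0$ has bounded support points \cite{B}. Bracci, Graham, Hamada and Kohr \cite{BGHK} obtained necessary conditions for the solutions of linear and nonlinear extremal problems in $S^0$ by varying Loewner chains. The present paper deals with Cartan's nonlinear problem, that of bounding $|J_f(z)|$. As far as we know, even the correct rate of growth as $\|z\|\to1$ was unknown for convex mappings in every dimension $n\geq2$.

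In order to describe the earlier results, set
\[
D_\kappa(r):=\frac{(1+r)^{\kappa-\frac{n+1}{2}}}{(1-r)^{\kappa+\frac{n+1}{2}}},\qquad -1<r<1,
\]
and let
\[
\ord K:=\sup\Big\{\tfrac12\big|\tr d^2f_0(v,\cdot)\big| : f\in K,\ \|v\|=1\Big\}
\]
be the order of $K$ as a linear invariant family. The estimate
\begin{equation}\label{LIF}
D_\kappa(-\|z\|)\leq |J_f(z)|\leq D_\kappa(\|z\|),\qquad f\in K,\ z\in\B^n,
\end{equation}
holds if and only if $\kappa\geq\ord K$ (see \cite{BFG}, \cite{Pf}). For $n=2$, Barnard, FitzGerald and Gong \cite{BFG} showed that $3/2\leq \ord K<1.761$, and they conjectured that \eqref{LIF} holds with $\kappa=3/2$. In any dimension T. Liu proved that
\begin{equation}\label{Liu}
\frac{n+1}{2}\leq \ord K\leq 1+\frac{n-1}{\sqrt2}
\end{equation}
(see \cite{Go}, \cite{GK}). The left-hand side comes from the Cayley transform $z/(1-z_1)$, which is extremal in the disc. Pfaltzgraff and Suffridge \cite{PS2} disproved the conjecture by showing that $\ord K>(n+1)/2$ for $n\geq2$.

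Our main result gives the true size of the Jacobian (the proof is in Sections \ref{main} and \ref{examples}).

\begin{theorem}\label{convex}
Let
\[
\kappa_n:=\max\Big\{\frac{n+1}{2},\frac{n}{\sqrt2}\Big\}=
\begin{cases}3/2,& n=2,\\ n/\sqrt2,& n\geq3.\end{cases}
\]
There exists $C>1$, depending only on $n$, such that
\begin{equation}\label{sharp}
\frac1C\,D_{\kappa_n}(-\|z\|)\leq |J_f(z)|\leq C\,D_{\kappa_n}(\|z\|),\qquad f\in K,\ z\in\B^n.
\end{equation}
Both bounds are sharp up to the constant: there exists $f\in K$ such that $J_f(re_1)=D_{\kappa_n}(r)$ for all $r\in(-1,1)$.
\end{theorem}

Thus in $\B^2$ one has $1/C\leq |J_f(z)|\leq C(1-\|z\|)^{-3}$. In particular a convex mapping of $\B^2$ cannot reduce volumes by more than an absolute factor, as in the disc, where $|f'|\geq1/4$. This fails from dimension three on. There the Cayley transform gives the wrong exponent, and its role is taken by a mapping of the ball onto a convex cone.

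The constant $C$ cannot be dropped, because of the following improvement of \eqref{Liu}, proved in Section \ref{examples}.

\begin{theorem}\label{order}
For all $n\geq2$,
\[
\sqrt{\frac{n^2+1}{2}}\leq\ord K\leq\sqrt{\frac{n^2+3}{2}}.
\]
In particular $\ord K=n/\sqrt2+O(1/n)$, and $\ord K>\kappa_n$.
\end{theorem}

The upper bound is smaller than Liu's for $n\geq4$. Since $\ord K>\kappa_n$, the estimate \eqref{LIF} is never of the right size near the boundary, so Theorem \ref{convex} could not be obtained by computing the order.

The proof of Theorem \ref{convex} follows the second order coefficients of $f$ as the base point moves along a geodesic. The logarithmic derivative of the Jacobian splits into a radial part $g$ and a transversal part $x$. In Section \ref{geodesic} we show that $g$ is monotone, that $g\leq 2$ and $x\leq\sqrt2(n-1)$, and that $x$ satisfies a differential inequality which, roughly, forces $gx\leq2(n-1)$ on average. Under these constraints $g+x$ is largest at $g=2$ or at $g=\sqrt2$, and this accounts for the two values in $\kappa_n$. The difficulty is an error term caused by the bending of the image of the geodesic. In Section \ref{bending} we control it by applying Bracci's shearing process \cite{B}, which was devised for the class $S^0$, to the acceleration of a one-parameter group of automorphisms.

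Finally, in Section \ref{loewner} we treat the two larger classes, for which the argument is much shorter.

\begin{theorem}\label{S0}
There exists $C>0$, depending only on $n$, such that
\[
\exp\Big(-\frac{C}{1-\|z\|}\Big)\leq|J_f(z)|\leq\frac{C}{(1-\|z\|)^{(5n+1)/2}},\qquad f\in S^0,\ z\in\B^n.
\]
Apart from the value of $C$, both bounds are sharp already in $S^*$.
\end{theorem}

For starlike mappings, an upper bound with this exponent was known at the points where $\|f\|$ attains its maximum on a sphere centered at $0$ (see \cite{TX} and the references there).

\section{Convex mappings along a geodesic}\label{geodesic}

\subsection{The convexity condition}
We denote by $e_1,\dots,e_n$ the standard basis of $\C^n$, and we write $z=(z_1,z')$ and $m:=n-1$. The letter $C$ stands for positive constants which depend only on $n$. The same is true of the constants implied by $O(\cdot)$.

\begin{definition}
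We let $\mathcal C$ be the set of mappings $F$ which are holomorphic, with invertible differential, in a neighborhood of $\overline{\B^n}$, and which map $\B^n$ univalently onto a convex domain. For $F\in\mathcal C$ we set
\[
\Gamma^F_z(u,v):=(dF_z)^{-1}d^2F_z(u,v).
\]
When $F$ is understood, $\Gamma:=\Gamma^F_0$, and $\de_w\Gamma$ is the derivative of $\zeta\mapsto\Gamma^F_{\zeta w}$ at $\zeta=0$. We abbreviate $\de_{e_j}$ to $\de_j$.
\end{definition}

If $f\in K$ and $0<\rho<1$, then $f(\rho\B^n)$ is convex \cite{Su}, so $z\mapsto f(\rho z)/\rho$ belongs to $\mathcal C\cap K$. It is therefore enough to prove our estimates in $\mathcal C$. The set $\mathcal C$ is invariant under composition on the right with automorphisms of $\B^n$. Since $\Gamma^F$ does not change when $F$ is followed by an affine isomorphism, and $K$ is compact,
\begin{equation}\label{bounded}
\|\Gamma\|\leq C,\qquad\|\de_w\Gamma\|\leq C\|w\|,\qquad\hbox{for all }F\in\mathcal C.
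\end{equation}

The convexity criterion of Kikuchi \cite{Ki} and Gong, Wang and Yu \cite{GWY} gives, for $F\in\mathcal C$,
\begin{equation}\label{Kikuchi}
\Re\langle\Gamma^F_z(v,v),z\rangle\leq\|v\|^2\qquad\hbox{whenever }\|z\|=1,\ \Re\langle v,z\rangle=0.
\end{equation}
We shall also use the chain rule
\begin{equation}\label{chain}
\Gamma^{F\circ\phi}_0(u,v)=(d\phi_0)^{-1}\big[\Gamma^F_{\phi(0)}(d\phi_0u,d\phi_0v)+d^2\phi_0(u,v)\big]
\end{equation}
and the fact that
\begin{equation}\label{flat}
\de_w\Gamma(u,v)+\Gamma(w,\Gamma(u,v))=(dF_0)^{-1}d^3F_0(u,v,w)
\end{equation}
is symmetric in $u,v,w$.

\begin{lemma}\label{basic}
Let $F\in\mathcal C$, $a,w\in\C^n$, $\|w\|=1$, and let $\Lambda:=\Gamma(a,\cdot)$. Then
\[
Q(a,w):=\|a\|^2+|\langle a,w\rangle|^2-\Re\langle\de_w\Gamma(a,a),w\rangle-\|\Lambda^*w\|^2+(\Re\langle\Lambda w,w\rangle)^2\geq0.
\]
\end{lemma}

\begin{proof}
Let $u:=\Lambda^*w-(\Re\langle\Lambda w,w\rangle)w$. Then $\Re\langle u,w\rangle=0$ and
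\[
\Re\langle\Lambda u,w\rangle=\|u\|^2=\|\Lambda^*w\|^2-(\Re\langle\Lambda w,w\rangle)^2.
\]
For $|\zeta|=1$ take $z=\zeta w$ and $v=a+\zeta u-\zeta^2\langle w,a\rangle w$. Then $\Re\langle v,z\rangle=0$. The mean of $\langle\Gamma^F_z(v,v),z\rangle$ over the circle is the coefficient of $\zeta$ in the holomorphic function $\langle\Gamma^F_{\zeta w}(v,v),w\rangle$. Hence \eqref{Kikuchi} gives
\[
\Re\langle\de_w\Gamma(a,a),w\rangle+2\Re\langle\Lambda u,w\rangle\leq\|a\|^2+\|u\|^2+|\langle a,w\rangle|^2,
\]
which is the claim.
\end{proof}

\subsection{Moving the base point}
The vector field $V(z):=e_1-z_1z$ generates the group of automorphisms
\[
\phi_t(z):=\Big(\frac{z_1+r}{1+rz_1},\frac{\sqrt{1-r^2}\,z'}{1+rz_1}\Big),\qquad r=\tanh t,\quad t\in\R.
\]
Fix $F\in\mathcal C$ and let $F_t:=F\circ\phi_t\in\mathcal C$. Until the end of Section \ref{main}, the symbols $\Gamma$, $\de_w\Gamma$ and $Q$ refer to $F_t$. They are real analytic functions of $t$, and a dot denotes $d/dt$. We have $F_{t+\epsilon}=F_t\circ\phi_\epsilon$, $dV_0=0$ and $d^2V_0(u,v)=-u_1v-v_1u$. Thus \eqref{chain} yields
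\begin{equation}\label{evol}
\dot\Gamma(u,v)=\de_1\Gamma(u,v)-u_1v-v_1u.
\end{equation}

Let $A:=\Gamma(e_1,\cdot)$ and $A_{jl}:=\langle Ae_l,e_j\rangle$. For $2\leq j\leq n$ we set
\[
\gamma:=A_{11},\quad b_j:=A_{j1},\quad c_j:=A_{1j},\quad s_j:=A_{jj},\quad \tau_j:=\langle\de_j\Gamma(e_1,e_1),e_j\rangle.
\]
We regard $b=(0,b_2,\dots,b_n)$ and $c=(0,c_2,\dots,c_n)$ as vectors of $\C^n$, so that $Ae_1=\gamma e_1+b$. Moreover, we let
\[
g:=\Re\gamma,\qquad x:=\sum_{j=2}^n\Re s_j,\qquad \alpha:=-\dot g,\qquad\beta_j:=1-\Re\tau_j.
\]
The derivative of $d(F_t)_0$ with respect to $t$ is $d(F_t)_0A$. Therefore
\begin{equation}\label{logJ}
\frac{d}{dt}\log|J_{F_t}(0)|=\Re\tr A=g+x.
\end{equation}

\begin{proposition}\label{monotone}
For all $t\in\R$ and $2\leq j\leq n$,
\begin{enumerate}
\item $|\gamma|\leq2$ and $|s_j|\leq\sqrt2$;
\item $(\Im\gamma)^2+\|c\|^2\leq\alpha\leq4$;
\item $0\leq\beta_j\leq2-(\Re s_j)^2$.
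\end{enumerate}
In particular $g$ is nonincreasing and $\int_\R\alpha\,dt\leq4$.
\end{proposition}

\begin{proof}
By \eqref{evol}, $\alpha=2-\Re\langle\de_1\Gamma(e_1,e_1),e_1\rangle$. Hence
\begin{align*}
Q(e_1,e_1)&=\alpha-(\Im\gamma)^2-\|c\|^2,\\
Q(ie_1,e_1)&=4-\alpha-g^2-\|c\|^2,\\
Q(e_1,e_j)&=\beta_j-\|A^*e_j\|^2+(\Re s_j)^2,\\
Q(ie_1,e_j)&=2-\beta_j-\|A^*e_j\|^2+(\Im s_j)^2.
\end{align*}
All four quantities are nonnegative by Lemma \ref{basic}. The first two give (2), and their sum gives $|\gamma|\leq2$. Since $\|A^*e_j\|\geq|s_j|$, the last two give (3), and their sum gives $|s_j|^2\leq2$.
\end{proof}

Part (1) gives back the upper bound in \eqref{Liu}. In one variable, (2) follows from the classical inequality $3|a_3-a_2^2|\leq1-|a_2|^2$ for convex functions. The next result relates $g$ and $x$.

\begin{proposition}\label{riccati}
For all $t\in\R$,
\begin{equation}\label{ric}
\dot x\geq gx-2m-m\alpha+\sum_{j=2}^n\Big(Q(ie_1,e_j)+\Re\langle\Gamma(e_j,b),e_j\rangle\Big).
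\end{equation}
\end{proposition}

\begin{proof}
All indices in this proof run from $2$ to $n$. By \eqref{flat} and \eqref{evol},
\[
\de_j\Gamma(e_1,e_1)+\Gamma(e_j,Ae_1)=\de_1\Gamma(e_1,e_j)+A^2e_j=\dot Ae_j+e_j+A^2e_j.
\]
Taking the inner product with $e_j$ we find
\[
\tau_j=\dot s_j+1+(A^2)_{jj}-\gamma s_j-\langle\Gamma(e_j,b),e_j\rangle.
\]
We insert this in the formula for $Q(ie_1,e_j)$ and sum over $j$. The result is
\[
\dot x=gx-2m+R+\sum_j\Big(Q(ie_1,e_j)+\Re\langle\Gamma(e_j,b),e_j\rangle\Big),
\]
where
\[
R:=\sum_j\Big(\|A^*e_j\|^2-\Re(A^2)_{jj}-(\Im s_j)^2-\Im\gamma\,\Im s_j\Big).
\]
Now
\begin{align*}
\sum_j\big(\|A^*e_j\|^2-\Re(A^2)_{jj}\big)&=\|b\|^2-\Re\sum_jb_jc_j+\frac12\sum_{j,l}|A_{jl}-\overline{A_{lj}}|^2\\
&\geq-\frac14\|c\|^2+2\sum_j(\Im s_j)^2.
\end{align*}
Hence $R\geq-\frac14\|c\|^2-\frac m4(\Im\gamma)^2\geq-m\alpha$, by Proposition \ref{monotone}.
\end{proof}

\section{Shearing and the bending of geodesics}\label{bending}

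The vector $b$ is the transversal part of the acceleration of the curve $t\mapsto F(\phi_t(0))$, read in the frame $d(F_t)_0$. It enters \eqref{ric} linearly and with no definite sign, so we need integral bounds for it. The first step is the averaging argument of \cite{B}, for a vector field which is not assumed to be normalized.

\begin{lemma}\label{shear}
Let $h$ be holomorphic near $\overline{\B^n}$ with $\Re\langle h(z),z\rangle\geq0$ on $\de\B^n$. Then for $2\leq j\leq n$ and $0<\eta<1$,
\[
\Big|\frac{\de^2h_j}{\de z_1^2}(0)\Big|\leq\frac2\eta\,\Re\frac{\de h_1}{\de z_1}(0)+\frac{2\eta}{1-\eta^2}\,\Re\frac{\de h_j}{\de z_j}(0).
\]
\end{lemma}

\begin{proof}
Let $|\omega|=1$. The mean of $\langle h(z),z\rangle$ over the curve
\[
z=\sqrt{1-\eta^2}\,\zeta e_1+\eta\omega\zeta^2e_j,\qquad|\zeta|=1,
\]
is equal to
\[
(1-\eta^2)\frac{\de h_1}{\de z_1}(0)+\eta^2\frac{\de h_j}{\de z_j}(0)+\frac{\eta(1-\eta^2)}{2}\,\overline\omega\,\frac{\de^2h_j}{\de z_1^2}(0).
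\]
Its real part is nonnegative for every $\omega$.
\end{proof}

\begin{proposition}\label{bend}
Let $\Delta:=\sqrt2\,m-x\geq0$. Then
\begin{equation}\label{L2}
\int_\R\|b\|^2\,dt\leq C,
\end{equation}
and for all $T\geq0$ and $0<\eta\leq1/2$,
\begin{equation}\label{L1}
\int_0^T\|b\|\,dt\leq\frac C\eta+C\eta\int_0^T\Delta\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and consider the holomorphic vector field
\[
h(z):=z+z_1e_1-2z_1^2z-\Gamma^{F_t}_z(V(z),V(z)).
\]
(It is equal to $-(d(F_t)_z)^{-1}\ddot F_t(z)$.) If $\|z\|=1$, then $\Re\langle V(z),z\rangle=0$ and
\[
\Re\langle z+z_1e_1-2z_1^2z,z\rangle=1+|z_1|^2-2\Re z_1^2=\|V(z)\|^2.
\]
So $\Re\langle h(z),z\rangle\geq0$ on $\de\B^n$, by \eqref{Kikuchi}. Since $V(z)=e_1+O(\|z\|^2)$,
\[
\Re\frac{\de h_1}{\de z_1}(0)=\alpha(t),\qquad\Re\frac{\de h_j}{\de z_j}(0)=\beta_j(t),\quad j\geq2.
\]

Next, let $r=\tanh\epsilon$. The matrix $d(\phi_\epsilon)_0$ is diagonal, with entries $1-r^2$, $\sqrt{1-r^2},\dots,\sqrt{1-r^2}$, and $d^2(\phi_\epsilon)_0(e_1,e_1)$ is a multiple of $e_1$. By \eqref{chain}, for $j\geq2$,
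\[
b_j(t+\epsilon)=(1-r^2)^{3/2}\langle\Gamma^{F_t}_{re_1}(e_1,e_1),e_j\rangle.
\]
As $V(re_1)=(1-r^2)e_1$, this says that
\[
h_j((\tanh\epsilon)e_1)=-\frac{b_j(t+\epsilon)}{\cosh\epsilon}.
\]
Differentiating twice at $\epsilon=0$ we obtain $\frac{\de^2h_j}{\de z_1^2}(0)=b_j(t)-\ddot b_j(t)$.

Let $p:=b-\ddot b$. By Proposition \ref{monotone}, $0\leq\beta_j\leq2\sqrt2(\sqrt2-\Re s_j)$. Therefore Lemma \ref{shear} gives
\begin{equation}\label{p}
\|p\|\leq C\Big(\frac\alpha\eta+\eta\Delta\Big),\qquad t\in\R,\quad0<\eta\leq\frac12.
\end{equation}
We choose $\eta=\sqrt\alpha/4$, or let $\eta\to0$ if $\alpha=0$. Since $\Delta$ is bounded, we get $\|p\|\leq C\sqrt\alpha$. In particular $p$ is bounded, and so is $b$, by \eqref{bounded}. The equation $\ddot y=y$ has no nonzero bounded solution on $\R$, hence
\[
b(t)=\frac12\int_\R e^{-|t-u|}p(u)\,du.
\]
Young's inequality gives $\int_\R\|b\|^2\leq\int_\R\|p\|^2\leq C\int_\R\alpha$, which proves \eqref{L2}. The same formula shows that
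\[
\int_0^T\|b\|\,dt\leq\int_0^T\|p\|\,dt+\sup_\R\|p\|,
\]
and \eqref{L1} follows from \eqref{p} and $\int_\R\alpha\leq4$.
\end{proof}

\section{Distortion of convex mappings}\label{main}

\begin{theorem}\label{integrated}
For every $F\in\mathcal C$ and $T\geq0$,
\begin{equation}\label{goal}
\int_0^T(g+x-2\kappa_n)\,dt\leq C.
\end{equation}
\end{theorem}

\begin{proof}
At the times when $g\leq\sqrt2$ we have $g+x\leq\sqrt2\,n\leq2\kappa_n$, by Proposition \ref{monotone}. Since $g$ is nonincreasing, we may shorten the interval and assume that
\[
\sqrt2\leq g\leq2\quad\hbox{on }[0,T].
\]
Then $1/g$ is monotone and bounded, and an integration by parts shows that every $C^1$ function $Y$ satisfies
\begin{equation}\label{parts}
\Big|\int_0^T\frac{\dot Y}{g}\,dt\Big|\leq C\max_{[0,T]}|Y|.
\end{equation}

\smallskip
\noindent{\sl The case $n\geq3$.} Here $2\kappa_n=\sqrt2\,n$, so the integrand in \eqref{goal} is $(g-\sqrt2)-\Delta$. By \eqref{ric}, \eqref{bounded} and Lemma \ref{basic},
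\[
x\leq\frac{2m}{g}+\frac{\dot x}{g}+C(\alpha+\|b\|).
\]
Since $m\geq2$ and $g\leq2$,
\[
\sqrt2\,m-\frac{2m}{g}=\frac{\sqrt2\,m}{g}(g-\sqrt2)\geq\sqrt2\,(g-\sqrt2).
\]
We integrate and use \eqref{parts}, \eqref{L1} and $\int_\R\alpha\leq4$. This gives
\[
(1+C\eta)\int_0^T\Delta\,dt\geq\sqrt2\int_0^T(g-\sqrt2)\,dt-\frac C\eta,\qquad0<\eta\leq\frac12.
\]
Choosing $\eta$ so that $1+C\eta\leq\sqrt2$, we obtain \eqref{goal}.

\smallskip
\noindent{\sl The case $n=2$.} Now $2\kappa_2=3$, and the critical value is $g=2$, where $\Delta$ need not be small. We use \eqref{L2} instead of \eqref{L1}. We write $b,c,s$ for the scalars $b_2,c_2,s_2$, so that $x=\Re s$, and we set
\[
\Gamma(e_2,e_2)=qe_1+ke_2,\qquad Q_2:=Q(ie_1,e_2).
\]
Then \eqref{ric} implies
\begin{equation}\label{ric2}
\dot x\geq gx-2-\alpha+Q_2-|k||b|.
\end{equation}

We shall absorb the last term into $Q_2$. By \eqref{flat} and \eqref{evol},
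\[
\de_2\Gamma(e_1,e_2)=\dot\Gamma(e_2,e_2)+\Gamma(e_1,qe_1+ke_2)-\Gamma(e_2,ce_1+se_2),
\]
whence
\[
\langle\de_2\Gamma(e_1,e_2),e_2\rangle=\dot k+qb-cs.
\]
For $a=ie_1+\lambda e_2$, $\lambda\in\C$, and $\Lambda=\Gamma(a,\cdot)$ we have
\[
\|\Lambda^*e_2\|^2-(\Re\langle\Lambda e_2,e_2\rangle)^2=|ib+\lambda s|^2+(x+\Im(\lambda k))^2.
\]
Thus Lemma \ref{basic} and \eqref{bounded} give
\[
0\leq Q(a,e_2)=Q_2-2\Re(i\lambda\dot k)-2x\,\Im(\lambda k)+O\big(|\lambda|(|b|+|c|)+|\lambda|^2\big).
\]
With $\lambda=i\eta\overline k$, $0<\eta\leq1$, this becomes
\[
Q_2+\eta\frac{d}{dt}|k|^2\geq\eta(2x-C\eta)|k|^2-C|k|(|b|+|c|).
\]
Let $y:=x+\eta|k|^2$. We combine the last inequality with \eqref{ric2}, and use $|c|^2\leq\alpha$ together with
\[
C|k|(|b|+|c|)\leq\eta^2|k|^2+C^2\eta^{-2}(|b|^2+|c|^2).
\]
We obtain, for some absolute constant $C_1$,
\[
\dot y\geq gx-2+\eta(2x-C_1\eta)|k|^2-E,\qquad E:=C_1\eta^{-2}(|b|^2+\alpha).
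\]
By \eqref{bounded} we can fix an absolute $\eta$ such that $C_1\eta\leq1/2$ and $\eta|k|^2\leq1/4$. Then $\int_\R E\,dt\leq C$, by \eqref{L2}. If $y\geq1/2$, then $x\geq1/4$ and the term containing $|k|^2$ is nonnegative. Hence
\begin{equation}\label{y}
x-\frac2g\leq\frac{\dot y+E}{g}\qquad\hbox{whenever }y\geq\frac12.
\end{equation}

Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,+\infty)$. We claim that on $[0,T]$
\[
g+x-3\leq\chi(y)(g+x-3)\leq\chi(y)\Big(x-\frac2g\Big)\leq\frac{\chi(y)\dot y+E}{g}.
\]
The first inequality is an equality if $y\geq1$. If $y<1$, then $x<1$, so $g+x-3<0$ and the inequality holds again. The second one is true because $g+2/g\leq3$ for $1\leq g\leq2$. The third one follows from \eqref{y}. Finally $\chi(y)\dot y=\dot Y$, where $Y:=\int_0^y\chi$ is bounded by an absolute constant. So \eqref{goal} follows from \eqref{parts}.
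\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
By \eqref{logJ} and Theorem \ref{integrated},
\[
|J_{F_T}(0)|\leq Ce^{2\kappa_nT}|J_F(0)|,\qquad F\in\mathcal C,\quad T\geq0.
\]
We apply this also to the mapping $z\mapsto F_T(-z)$. Since $-\phi_T(z)=\phi_{-T}(-z)$, we get $|J_F(0)|\leq Ce^{2\kappa_nT}|J_{F_T}(0)|$. For $r=\tanh T$ we have
\[
J_{F_T}(0)=(1-r^2)^{\frac{n+1}2}J_F(re_1),\qquad D_{\kappa_n}(\pm r)=e^{\pm2\kappa_nT}(1-r^2)^{-\frac{n+1}{2}}.
\]
This proves \eqref{sharp} at $z=re_1$ for mappings in $\mathcal C\cap K$. The general case follows by a unitary change of coordinates, applying the estimate to $f(\rho z)/\rho$ and letting $\rho\to1$.
\end{proof}

\section{Extremal mappings and the order of the class $K$}\label{examples}

All our examples have the form $(u(z_1),\psi(z_1)z')$. Mappings of this type go back to Roper and Suffridge \cite{RS} and have been much used since (see \cite{PS1}, \cite{PS2}, \cite{GHKS}), so we claim no novelty for the constructions. Let
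\[
W:=\frac{1+z_1}{1-z_1},\qquad Z:=\frac{z'}{1-z_1}.
\]
The mapping $(W,Z)$ sends $\B^n$ biholomorphically onto $\{\Re W>\|Z\|^2\}$, and its Jacobian is $2(1-z_1)^{-n-1}$. We use principal branches of powers of $W$. Note that a domain $\{(\xi,y)\in U\times\C^{n-1}:\|y\|<P(\xi)\}$ is convex if $U\subset\C$ is convex and $P$ is concave.

\begin{example}\label{cone}
Let $\sigma:=1/\sqrt2$ and $F:=(W^\sigma,W^{\sigma-1/2}Z)$. Then $F$ is univalent, and its image is the cone
\[
\Omega:=\Big\{(\xi,y):\xi\neq0,\ |\arg\xi|<\frac{\pi}{2\sqrt2},\ \|y\|<|\xi|\,G(\arg\xi)\Big\},
\]
where $G(\theta):=(\cos\sqrt2\theta)^{1/2}$. The Hessian of $|\xi|G(\arg\xi)$ has eigenvalues $0$ and $(G''+G)/|\xi|$, and
\[
G''+G=-\tfrac12\,G\tan^2(\sqrt2\theta)\leq0.
\]
Hence $\Omega$ is convex. The normalized mapping
\[
f:=\Big(\frac{W^\sigma-1}{2\sigma},W^{\sigma-1/2}Z\Big)
\]
belongs to $K$, and
\[
J_f(z)=W^{n\sigma-\frac{n+1}{2}}(1-z_1)^{-n-1}.
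\]
Thus $J_f(re_1)=D_{n/\sqrt2}(r)$ for $-1<r<1$.
\end{example}

The Cayley transform $f(z)=z/(1-z_1)$ belongs to $K$ and satisfies $J_f(re_1)=D_{(n+1)/2}(r)$. Together with Example \ref{cone}, this completes the proof of Theorem \ref{convex}.

\begin{remark}
Xiong \cite{X} proved that the Bergman kernel $K_\Omega$ of a convex domain, restricted to the diagonal, has the property that $K_\Omega^{-1/(2n)}$ is concave. He records a question of Wang, Liu and Zhang: is $K_\Omega^{-1/(n+1)}$ concave when $\Omega$ is a convex image of the ball? Example \ref{cone} shows that the answer is negative for all $n\geq2$. Indeed, on a cone this function is homogeneous of degree $2n/(n+1)>1$.
\end{remark}

\begin{example}\label{strip}
Let $F:=(\log W,W^{-(1+i)/2}Z)$. Then $F$ is univalent, and its image is
\[
\{(\xi,y):|\Im\xi|<\pi/2,\ \|y\|<P(\Im\xi)\},\qquad P(\theta):=(e^\theta\cos\theta)^{1/2}.
\]
This domain is convex, because $P''=-\frac14(1+\tan\theta)^2P\leq0$. Moreover,
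\[
J_F(z)=2\,W^{-\frac{n+1}{2}-i\frac{n-1}{2}}(1-z_1)^{-n-1}.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{order}]
Let $F$ be as in Example \ref{strip}. For $a\in\D$ let
\[
\phi(z):=\Big(\frac{z_1+a}{1+\overline az_1},\frac{\sqrt{1-|a|^2}\,z'}{1+\overline az_1}\Big),
\]
and let $f\in K$ be the normalization of $F\circ\phi$. Then
\[
\tr d^2f_0(e_1,\cdot)=\frac{\de\log J_f}{\de z_1}(0)=(1-|a|^2)\frac{(n+1)a-i(n-1)}{1-a^2}-(n+1)\overline a.
\]
For $a=i\tan(\theta/2)$, $|\theta|<\pi/2$, this is $i[(n+1)\sin\theta-(n-1)\cos\theta]$. The maximum of its modulus is $\sqrt{2(n^2+1)}$, and the lower bound follows.

For the upper bound, by unitary invariance and approximation it is enough to show that $\Re\tr A\leq\sqrt{2(n^2+3)}$ for $F\in\mathcal C$ and $t=0$. Let
\[
\rho^2:=\frac{2}{n^2+3},\qquad\delta:=1-\rho^2=\frac{n^2+1}{n^2+3}.
\]
Fix $j\geq2$. For $|\zeta|=|\omega|=1$ take
\[
z=\rho\zeta^2e_1+\sqrt\delta\,\omega e_j,\qquad v=\zeta e_1+\lambda\sqrt\delta\,\omega e_j,\qquad
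\lambda=\frac{\rho}{2\delta}\big((n-1)\overline\zeta-(n+1)\zeta\big).
\]
Then $\|z\|=1$, and $\langle v,z\rangle=\frac12(n+1)\rho(\overline\zeta-\zeta)$ is purely imaginary. Write $\Gamma^l_{\mu\nu}:=\langle\Gamma^F_z(e_\mu,e_\nu),e_l\rangle$. The mean of $\langle\Gamma^F_z(v,v),z\rangle$ with respect to $\omega$ is
\[
\rho\,\Gamma^1_{11}+2\delta\lambda\zeta\,\Gamma^j_{1j}+\delta\zeta^2\frac{\de\Gamma^j_{11}}{\de z_j},
\]
where the three functions are evaluated at $\rho\zeta^2e_1$. The mean of this expression with respect to $\zeta$ is $\rho(\gamma+(n-1)s_j)$. The mean of $\|v\|^2$ is $1+\rho^2(n^2+1)/(2\delta)=2$. By \eqref{Kikuchi},
\[
\Re(\gamma+(n-1)s_j)\leq\frac2\rho=\sqrt{2(n^2+3)}.
\]
Averaging over $j=2,\dots,n$ we obtain the result.
\end{proof}

\section{Starlike mappings and the class $S^0$}\label{loewner}

Let $\mathcal M$ be the set of holomorphic mappings $h:\B^n\to\C^n$ with $h(0)=0$, $dh_0={\sf id}$ and $\Re\langle h(z),z\rangle>0$ for $z\neq0$. A mapping $f$ belongs to $S^0$ if $f=\lim_{t\to\infty}e^t\varphi_t$, where
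\[
\dot\varphi_t(z)=-h_t(\varphi_t(z))\quad\hbox{for a.e. }t\geq0,\qquad\varphi_0(z)=z,
\]
for some family $(h_t)\subset\mathcal M$ which is measurable in $t$. The class $S^0$ is compact and consists of univalent mappings (see \cite{GHK}, \cite{GKK}). A normalized locally biholomorphic mapping $f$ is starlike if and only if $z\mapsto(df_z)^{-1}f(z)$ belongs to $\mathcal M$ (see \cite{Su}, \cite{GK}).

\begin{lemma}\label{trace}
If $h\in\mathcal M$ and $1/2\leq\|z\|<1$, then
\[
\Re\tr dh_z\leq\frac{C}{(1-\|z\|)^2}\,\Re\langle h(z),z\rangle.
\]
\end{lemma}

\begin{proof}
We may assume that $z=re_1$. Let $\delta:=1-r$ and, for $\zeta\in\D$,
\[
p(\zeta):=\frac{h_1(\zeta e_1)}{\zeta},\qquad q_j(\zeta):=\frac{\de h_j}{\de z_j}(\zeta e_1),\quad j\geq2.
\]
Then $p(0)=q_j(0)=1$ and $\Re p>0$. Moreover,
\[
\tr dh_z=p(r)+rp'(r)+\sum_{j\geq2}q_j(r),\qquad\Re\langle h(z),z\rangle=r^2\Re p(r).
\]
The classical estimates for functions with positive real part give $|p'(r)|\leq2\Re p(r)/\delta$ and $\Re p(r)\geq\delta/2$. It remains to prove that $\Re q_j(r)\leq C\delta^{-2}\Re p(r)$.

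Let $\mu$ be the Herglotz measure of $p$. We average $\Re\langle h,\cdot\rangle$ over the circle $\zeta e_1+y\omega e_j$, $|\omega|=1$, and let $y^2\to1-|\zeta|^2$. This gives
\begin{equation}\label{q}
\Re q_j(\zeta)\geq-\frac{\Re p(\zeta)}{1-|\zeta|^2}=-\int_{\de\D}\frac{d\mu(\xi)}{|\xi-\zeta|^2}.
\end{equation}
Let $R:=\frac34-\frac\delta2$ and $U:=\{|\zeta-\frac14|<R\}\subset\D$. The function
\[
H(\zeta):=\int_{\de\D}\frac{|\xi-\frac14|^2-|\zeta-\frac14|^2}{|\xi-\frac14|^2-R^2}\,\frac{d\mu(\xi)}{|\xi-\zeta|^2}
\]
is positive and harmonic in $U$, and $\Re q_j+H\geq0$ in $U$ by \eqref{q}. For $|\xi|=1$,
\[
|\xi-\tfrac14|^2-R^2=\tfrac14|1-\xi|^2+\tfrac\delta4(3-\delta)\geq\tfrac18|\xi-r|^2.
\]
Hence $H(0)\leq12\int|\xi-r|^{-2}d\mu\leq12\,\Re p(r)/\delta$. The point $r\in U$ has distance $\delta/2$ from $\de U$, and $0$ has distance at least $1/4$ from $\de U$. By Harnack's inequality,
\[
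\Re q_j(r)\leq\Re q_j(r)+H(r)\leq\frac C\delta\,(1+H(0))\leq\frac{C}{\delta^2}\,\Re p(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{S0}]
By compactness, $1/C\leq|J_f(z)|\leq C$ for $f\in S^0$ and $\|z\|\leq1/2$. Let $r=\|z\|>1/2$ and $\rho(t):=\|\varphi_t(z)\|$. For a.e. $t$,
\[
-\rho\dot\rho=\Re\langle h_t(\varphi_t(z)),\varphi_t(z)\rangle\geq\rho^2\,\frac{1-\rho}{1+\rho}.
\]
Therefore $\rho(T)=1/2$ for some $T$ with $1\leq e^T\leq C(1-r)^{-2}$. We have $f=e^T\tilde f\circ\varphi_T$, where $\tilde f\in S^0$ is generated by $(h_{T+t})_{t\geq0}$. Hence
\[
\frac1C\,|J_{\varphi_T}(z)|\leq|J_f(z)|\leq\frac{C}{(1-r)^{2n}}\,|J_{\varphi_T}(z)|.
\]
The Schwarz lemma for self-maps of $\B^n$ gives $|J_{\varphi_T}(z)|\leq(1-r^2)^{-(n+1)/2}$, and the upper bound follows. By Liouville's formula and Lemma \ref{trace},
\[
-\log|J_{\varphi_T}(z)|=\int_0^T\Re\tr d(h_t)_{\varphi_t(z)}\,dt\leq C\int_0^T\frac{-\rho\dot\rho}{(1-\rho)^2}\,dt\leq\frac{C}{1-r}.
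\]
This gives the lower bound.
\end{proof}

The following example shows that both estimates are sharp.

\begin{example}
Let $\psi$ be holomorphic and zero-free in $\D$, with $\psi(0)=1$, and let
\[
f(z):=\Big(\frac{z_1}{(1-z_1)^2},\psi(z_1)z'\Big).
\]
Then $(df_z)^{-1}f(z)=(z_1p(z_1),q(z_1)z')$, where $p(\zeta)=(1-\zeta)/(1+\zeta)$ and $q=1-\zeta p\psi'/\psi$. Let $u:=\zeta/(1+\zeta)$, so that $\Re u<1/2$ and $|\zeta|^2\Re p=(1-|\zeta|^2)|u|^2$. It follows that $f\in S^*$ if $\Re q+|u|^2>0$ in $\D$.

Take first $\psi(\zeta)=(1+\zeta)^{1/2}(1-\zeta)^{-5/2}$, a case of the extension operators in \cite{GHKS}. Then $q=1-3u+u^2$ and $\Re q+|u|^2=(1-\Re u)(1-2\Re u)>0$. So $f\in S^*$, and
\[
J_f(re_1)=\frac{(1+r)^{(n+1)/2}}{(1-r)^{(5n+1)/2}}.
\]
Next take $\psi(\zeta)=(1-\zeta)^{-2}\exp(-4\zeta/(1-\zeta))$. Then $q=(1+\zeta)/(1-\zeta)$. So again $f\in S^*$, and
\[
J_f(re_1)=\frac{1+r}{(1-r)^{2n+1}}\exp\Big(-\frac{4(n-1)r}{1-r}\Big).
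\]
\end{example}

Our method determines the exponents, but it does not give the optimal constants. Two questions remain open.

\begin{question}
\begin{enumerate}
\item What is the exact value of $\ord K$? By Theorem \ref{order}, $2(\ord K)^2-n^2$ lies between $1$ and $3$. Does it have a limit as $n\to\infty$?
\item For $n=2$, what is the value of $\inf\{|J_f(z)|:f\in K,\ z\in\B^2\}$? It is positive by Theorem \ref{convex}, and the Cayley transform shows that it is at most $1/8$.
\end{enumerate}
\end{question}

\begin{thebibliography}{99}

\bibitem{BFG} R. W. Barnard, C. H. FitzGerald, S. Gong, {\sl A distortion theorem for biholomorphic mappings in $\C^2$}, Trans. Amer. Math. Soc. 344 (1994), 907--924.

\bibitem{B} F. Bracci, {\sl Shearing process and an example of a bounded support function in $S^0(\B^2)$}, Comput. Methods Funct. Theory 15 (2015), 151--157.

\bibitem{BGHK} F. Bracci, I. Graham, H. Hamada, G. Kohr, {\sl Variation of Loewner chains, extreme and support points in the class $S^0$ in higher dimensions}, Constr. Approx. 43 (2016), 231--251.

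\bibitem{Ca} H. Cartan, {\sl Sur la possibilit\'e d'\'etendre aux fonctions de plusieurs variables complexes la th\'eorie des fonctions univalentes}, note in P. Montel, Le\c cons sur les fonctions univalentes ou multivalentes, Gauthier-Villars, Paris, 1933.

\bibitem{FT} C. H. FitzGerald, C. R. Thomas, {\sl Some bounds on convex mappings in several complex variables}, Pacific J. Math. 165 (1994), 295--320.

\bibitem{Go} S. Gong, {\sl Convex and Starlike Mappings in Several Complex Variables}, Kluwer, Dordrecht, 1998.

\bibitem{GWY} S. Gong, S. Wang, Q. Yu, {\sl Biholomorphic convex mappings of ball in $\C^n$}, Pacific J. Math. 161 (1993), 287--306.

\bibitem{GHK} I. Graham, H. Hamada, G. Kohr, {\sl Parametric representation of univalent mappings in several complex variables}, Canad. J. Math. 54 (2002), 324--351.

\bibitem{GHKS} I. Graham, H. Hamada, G. Kohr, T. J. Suffridge, {\sl Extension operators for locally univalent mappings}, Michigan Math. J. 50 (2002), 37--55.

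\bibitem{GK} I. Graham, G. Kohr, {\sl Geometric Function Theory in One and Higher Dimensions}, Marcel Dekker, New York, 2003.

\bibitem{GKK} I. Graham, G. Kohr, M. Kohr, {\sl Loewner chains and parametric representation in several complex variables}, J. Math. Anal. Appl. 281 (2003), 425--438.

\bibitem{Ki} K. Kikuchi, {\sl Starlike and convex mappings in several complex variables}, Pacific J. Math. 44 (1973), 569--580.

\bibitem{Pf} J. A. Pfaltzgraff, {\sl Distortion of locally biholomorphic maps of the $n$-ball}, Complex Variables Theory Appl. 33 (1997), 239--253.

\bibitem{PS1} J. A. Pfaltzgraff, T. J. Suffridge, {\sl An extension theorem and linear invariant families generated by starlike maps}, Ann. Univ. Mariae Curie-Sk\l odowska Sect. A 53 (1999), 193--207.

\bibitem{PS2} J. A. Pfaltzgraff, T. J. Suffridge, {\sl Norm order and geometric properties of holomorphic mappings in $\C^n$}, J. Anal. Math. 82 (2000), 285--313.

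\bibitem{RS} K. A. Roper, T. J. Suffridge, {\sl Convex mappings on the unit ball of $\C^n$}, J. Anal. Math. 65 (1995), 333--347.

\bibitem{Su} T. J. Suffridge, {\sl The principle of subordination applied to functions of several variables}, Pacific J. Math. 33 (1970), 241--248.

\bibitem{TX} Z. Tu, L. Xiong, {\sl Growth and distortion results for a class of biholomorphic mapping and extremal problem with parametric representation in $\C^n$}, arXiv:1910.09150.

\bibitem{X} Y. Xiong, {\sl Convexity of the Bergman kernels on convex domains}, arXiv:2407.19254.

\end{thebibliography}

\end{document}
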